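\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Truncated M\"{o}bius Correlations]{On Correlations of the Truncated M\"{o}bius Function: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2 \leq y \leq x$ put $\beta := \frac{\log x}{\log y}$ and $\mu_y(n) := \mu^2(n)(-1)^{\omega_y(n)}$, where $\omega_y(n)$ counts the primes $p \leq y$ dividing $n$. We give a short proof that, for fixed $a \in \mb{N}$,
\[
\sum_{n \leq x} \mu_y(n)\mu_y(n+a) \ll x\left(\frac{1}{(\log y)^4} + e^{-\frac{1}{5}\beta\log\beta}\right).
\]
This contains a theorem of Mangerel, and his companion estimate for $\mu^2(n)e^{iu\omega(n)}$ follows in a few more lines. The proof expands a single product and regroups its terms. It quotes only the Chinese remainder theorem and Mertens' estimate for $\sum 1/p$. As by-products we recover Mangerel's bivariate Erd\H{o}s-Kac theorem for squarefree integers, with a better rate, and his result on the Erd\H{o}s-Mirsky problem.
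\end{abstract}
\maketitle

\section{Introduction}
\subsection{On Truncated Forms of the Binary Chowla Conjecture}
The binary case of Chowla's conjecture \cite{Cho} asserts that $\sum_{n \leq x}\mu(n)\mu(n+a) = o(x)$ for every fixed $a \in \mb{N}$. Tao \cite{Tao} established it with logarithmic weights. The unweighted statement is proved in a recent preprint of OpenAI \cite{OAI}, and Lichtman \cite{Lic} obtains a saving of $(\log x)^{1-\epsilon}$. These arguments are long and deep. Our subject is the more accessible problem in which only the small primes affect the sign.

Write $\omega(n)$ for the number of primes dividing $n$, and $\omega_y(n)$ for the number of these that are at most $y$. Put
\[
\mu_y(n) := \mu^2(n)(-1)^{\omega_y(n)}, \qquad \mu(n;u) := \mu^2(n)e^{iu\omega(n)}.
\]
We shall prove the main theorem of Mangerel \cite[Theorem 1.2]{Man} in the following form.

\begin{thm}\label{MAIN}
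Fix $a \in \mb{N}$, and let $x \geq 3$.

\noindent a) If $2 \leq y \leq x$ and $\beta := \frac{\log x}{\log y}$, then
\begin{equation}\label{PARTA}
\sum_{n \leq x}\mu_y(n)\mu_y(n+a) \ll x\left(\frac{1}{(\log y)^4} + e^{-\frac{1}{5}\beta\log\beta}\right).
\end{equation}
b) If $u,v \in \mb{R}$ and $w := \max\{|u|,|v|\}$, then
\begin{equation}\label{PARTB}
\sum_{n \leq x}\mu(n;u)\mu(n+a;v) \ll x\left(w\log(2+1/w) + (\log x)^{-\frac{1}{3}(u^2+v^2)}\right),
\end{equation}
the first term being read as $0$ when $w = 0$.
\end{thm}

\begin{rem}
In \cite{Man}, part a) carries an upper bound on $\beta$ and has the larger right side $x(1/\log\log y + e^{-\frac{1}{21}\beta\log\beta})$.

Part b) is printed there for $w \leq 2\pi$, with $\log(1/w)$ in place of $\log(2+1/w)$. That right side is negative for fixed $w > 1$ and large $x$, so the logarithm has to be understood as bounded below, as it is in \eqref{PARTB}. For $w \leq w_0$, with any fixed $w_0 < 1$, the two versions are equivalent. This includes the range $w = o(1)$ for which the estimate is put forward in \cite{Man}. We make no claim about the printed expression as $w \to 1$.
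\end{rem}

\begin{rem}
Correlations of the truncated Liouville function were estimated in \cite{CFMRS} for small $y$. Daboussi and S\'{a}rk\"{o}zy \cite{DaS} used Brun's sieve to reach $y = x^{o(1)}$ for general $1$-bounded multiplicative functions. Mangerel's proof combines a count of squarefree pairs in progressions, a composition of two Rosser-Iwaniec sieves, Rankin's trick, a bivariate Kubilius model and a multivariate Poisson approximation theorem.

The shortest existing route known to us is to apply a general Kubilius model to $n(n+a)$ and then evaluate an Euler product. See \cite[Chapter 3]{Ell} for such models, and Gorodetsky \cite{Gor} for a recent streamlined treatment; compare also \cite[Section 4]{KMT}. That route can also yield bounds of the quality of \eqref{PARTA}, so our contribution is the proof and not the sharper estimate. To construct the model, one sorts the integers by their $y$-smooth parts, counts each class by the fundamental lemma of the sieve, and bounds separately the classes whose smooth part is too large.

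We need none of these three steps. We truncate the expansion of the oscillating function itself, once. Since only an absolute error is required, the truncation needs no parity condition and no upper and lower bound weights, and very crude cut-offs suffice. The whole proof of Theorem \ref{MAIN} is in Sections 2 and 3.
\end{rem}

\begin{rem}
Imposing a cut-off on the $r$th largest prime factor is Brun's idea. Grouping the discarded terms by the first cut-off that fails is the standard Buchstab iteration behind combinatorial sieves; see \cite[Chapter 6]{FI}. Alladi \cite{All} adapted Brun's sieve to multiplicative weights, and Helfgott \cite[Section 3]{Hel} used a truncated inclusion-exclusion for bounded functions in the squarefree sieve. Lemma \ref{KEY} is built from these ideas, but uses no result from these sources.
\end{rem}

\subsection{A Rate in the Bivariate Erd\H{o}s-Kac Theorem}
Let $S_a(x)$ be the set of $n \leq x$ for which $n$ and $n+a$ are squarefree. Let $F_{x,a}(z,z')$ be the proportion of $n \in S_a(x)$ with
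\[
\omega(n) \leq \log_2 x + z\sqrt{\log_2 x}, \qquad \omega(n+a) \leq \log_2 x + z'\sqrt{\log_2 x},
\]
where $\log_k$ is the $k$-fold logarithm. Let $\Phi$ be the standard normal distribution function. Without the squarefree condition, convergence to $\Phi(z)\Phi(z')$ goes back to LeVeque \cite{LeV}; see \cite{And} for the later history and for a local theorem at almost all scales. The proof of Theorem \ref{MAIN} also leads to the following.

\begin{thm}\label{EK}
For fixed $a \in \mb{N}$ and large $x$,
\[
\sup_{z,z' \in \mb{R}}\left|F_{x,a}(z,z') - \Phi(z)\Phi(z')\right| \ll (\log_3 x)(\log_2 x)^{-\frac{1}{2}}.
\]
\end{thm}

This is \cite[Theorem 1.7]{Man} with the exponent $\frac{1}{2}$ in place of $\frac{1}{4}$. We do not treat the extension to general siftable sets given there.

\subsection{On the Truncated Erd\H{o}s-Mirsky Problem}
Erd\H{o}s and Mirsky asked whether consecutive integers have equally many divisors infinitely often. The expected number of such pairs up to $x$ has order $x/\sqrt{\log_2 x}$, and Tao and Ter\"{a}v\"{a}inen \cite{TT} have proved an asymptotic formula at almost all scales. For the number $\tau_y(n)$ of $y$-smooth divisors of $n$ we obtain the following.

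\begin{thm}\label{EM}
If $y$ exceeds an absolute constant and $\frac{\log x}{\log y} \geq 8\frac{\log_3 x}{\log_4 x}$, where $y \leq x$, then
\[
|\{n \leq x : \tau_y(n) = \tau_y(n+1)\}| \gg \frac{x}{\sqrt{\log_2 y}}.
\]
\end{thm}

This contains \cite[Theorem 1.11]{Man}. Theorems \ref{EK} and \ref{EM} are deduced in Section 4, which plays no part in the proof of Theorem \ref{MAIN}.

\subsection{Notation and Standard Facts}
The letter $p$ denotes a prime. We always have $2 \leq y \leq x$ and $\beta = \frac{\log x}{\log y}$. Implied constants depend at most on $a$.

For $g : \mb{Z} \to \mb{C}$ put $\E_x g := x^{-1}\sum_{1 \leq n \leq x} g(n)$. If $g$ is periodic, let $\E g$ be its mean over a period. By the Chinese remainder theorem, $\E$ is multiplicative on functions with pairwise coprime periods. The number of integers of $[1,x]$ in a class modulo $q$ is within $1$ of $x/q$, so
\begin{equation}\label{PERIOD}
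|\E_x g - \E g| \leq \frac{q}{x}\,\E|g| \qquad \text{if $g$ has period $q$.}
\end{equation}
Mertens' estimate states that $\sum_{p \leq y} 1/p = \log_2 y + O(1)$. It implies
\begin{equation}\label{MERTENS}
\sum_{y^{1/T} < p \leq y}\frac{1}{p} \leq \log T + O(1) \qquad (T \geq 1).
\end{equation}
This holds even if $y^{1/T} < 2$, because then $\log_2 y < \log T$.

\section{A Mean Value Lemma for Products of Periodic Functions}
In this section we show that bounded functions attached to the primes $p \leq y$ behave independently on $[1,x]$, although their common period may be far larger than $x$.

\begin{lem}\label{KEY}
For each $p \leq y$ let $f_p : \mb{Z} \to \mb{C}$ have period $p^2$, with $|f_p| \leq 1$ and $\E|f_p - 1| \leq 4/p$. Then
\[
\E_x \prod_{p \leq y} f_p = \prod_{p \leq y}\E f_p + O\left(\beta^{-\beta/5} + x^{-1/4}\right).
\]
\end{lem}

\begin{proof}
The claim is trivial for $\beta < 12$, so we may assume that $k := \lfloor \beta/4 \rfloor - 1$ is at least $2$. Let $P := \prod_{p \leq y} p$, and for $d \mid P$ put $g_d := \prod_{p \mid d}(f_p - 1)$. Then $g_d$ has period $d^2$, we have $\E|g_d| \leq 4^{\omega(d)}/d$, and
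\[
F := \prod_{p \leq y} f_p = \sum_{d \mid P} g_d.
\]

Write $d = p_1 \cdots p_m$ with $p_1 > \cdots > p_m$. Call an index $r \leq m$ \emph{bad} if
\[
r \geq k \quad \text{and} \quad p_r > y^{1/r^2}.
\]
Let $\mc{A}$ be the set of $d \mid P$ with no bad index. Let $\mc{B}$ be the set of $d \mid P$ in which the last index is bad and no other is. Cutting after the first bad index, we see that the divisors outside $\mc{A}$ are exactly the products $be$, each occurring once, where $b \in \mc{B}$ and $e$ is any product of distinct primes below the least prime factor $P^-(b)$ of $b$. The sum over $e$ is again a product, and so
\begin{equation}\label{IDENTITY}
F = \sum_{d \in \mc{A}} g_d + \sum_{b \in \mc{B}} g_b \prod_{p < P^-(b)} f_p.
\end{equation}
The last product has modulus at most $1$. Applying $\E_x$ and $\E$ to \eqref{IDENTITY}, and then using \eqref{PERIOD} for $g_d$ and for $|g_b|$, we get
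\begin{align}
|\E_x F - \E F| &\leq \sum_{d \in \mc{A}}|\E_x g_d - \E g_d| + \sum_{b \in \mc{B}}\left(\E_x|g_b| + \E|g_b|\right) \nonumber\\
&\leq \frac{1}{x}\sum_{d \in \mc{A} \cup \mc{B}} 4^{\omega(d)}d + 2\sum_{b \in \mc{B}}\frac{4^{\omega(b)}}{b}. \label{TWO}
\end{align}

Let $d \in \mc{A} \cup \mc{B}$. Apart from the first $k-1$ and the last, its prime factors satisfy $p_r \leq y^{1/r^2}$. Since $\sum_{r \geq 2} r^{-2} < 1$, it follows that $d \leq y^{k+1} \leq x^{1/4}$. Also $4^{\omega(d)} \leq 3d$. Hence the first term in \eqref{TWO} is at most $3x^{-1/4}$.

If $b \in \mc{B}$ has $r$ prime factors, then $r \geq k$ and all of them lie in $(y^{1/r^2},y]$. By \eqref{MERTENS} and $r! \geq (r/e)^r$, there is an absolute constant $C$ such that
\[
\sum_{b \in \mc{B}}\frac{4^{\omega(b)}}{b} \leq \sum_{r \geq k}\frac{1}{r!}\Bigg(\sum_{y^{1/r^2} < p \leq y}\frac{4}{p}\Bigg)^{r} \leq \sum_{r \geq k}\left(\frac{C\log r}{r}\right)^{r} \ll \sum_{r \geq k} r^{-\frac{9}{10}r} \ll k^{-\frac{9}{10}k}.
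\]
This is $\ll \beta^{-\beta/5}$, because $k\log k \sim \frac{1}{4}\beta\log\beta$ and $\frac{9}{40} > \frac{1}{5}$. Finally, $\E F = \prod_{p \leq y}\E f_p$.
\end{proof}

\section{An Euler Product for the Correlations}
For $s,t \in \mb{C}$ define
\[
G_{x,y}(s,t) := \frac{1}{x}\sum_{n \leq x}\mu^2(n)\mu^2(n+a)s^{\omega_y(n)}t^{\omega_y(n+a)}.
\]
Let $h_p(n;s)$ be $1$, $s$ or $0$ according as $p \nmid n$, $p \,\|\, n$ or $p^2 \mid n$. Put
\[
f_p(n) := h_p(n;s)h_p(n+a;t), \qquad M_y(s,t) := \prod_{p \leq y}\E f_p.
\]
If $p \nmid a$, then $p$ divides at most one of $n$ and $n+a$, and therefore
\begin{equation}\label{LOCAL}
\E f_p = 1 + \frac{s+t-2}{p} - \frac{s+t}{p^2}.
\end{equation}

\begin{prop}\label{EULER}
Uniformly for $|s| = |t| = 1$,
\begin{align}
G_{x,y}(s,t) &= M_y(s,t) + O\left(\beta^{-\beta/5} + y^{-1/4}\right), \label{ASYMP}\\
G_{x,y}(s,t) &\ll (\log y)^{\operatorname{Re}(s+t)-2} + \beta^{-\beta/5}. \label{BOUND}
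\end{align}
\end{prop}

\begin{proof}
The $n$th summand of $G_{x,y}$ equals $\prod_{p \leq y} f_p(n)$ unless $p^2$ divides $n$ or $n+a$ for some $p > y$. This happens for at most $2\sum_{p > y}(x+a)/p^2 \ll x/y$ integers $n \leq x$. The function $f_p$ has period $p^2$, is bounded by $1$, and equals $1$ outside two classes modulo $p$. Thus $\E|f_p - 1| \leq 4/p$, and Lemma \ref{KEY} gives \eqref{ASYMP}.

By \eqref{LOCAL} and the inequality $|1+z| \leq \exp(\operatorname{Re} z + \frac{1}{2}|z|^2)$, with the trivial bound at the primes dividing $a$, we have
\[
M_y(s,t) \ll \exp\Bigg(\sum_{p \leq y}\frac{\operatorname{Re}(s+t)-2}{p}\Bigg) \ll (\log y)^{\operatorname{Re}(s+t)-2}.
\]
The exponent lies in $[-4,0]$, so this term absorbs $y^{-1/4}$, and \eqref{BOUND} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Part a) is \eqref{BOUND} with $s = t = -1$.

For part b) we may assume that $1/\log x \leq w \leq 1$, since otherwise the right side of \eqref{PARTB} is $\gg x$. Take $y := x^w$, so that $e \leq y \leq x$ and $\beta = 1/w$. As $|e^{i\theta}-1| \leq |\theta|$, replacing $\omega$ by $\omega_y$ changes the sum in \eqref{PARTB} by at most
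\[
2w\sum_{m \leq x+a}(\omega(m) - \omega_y(m)) \leq 2w\sum_{y < p \leq x+a}\frac{x+a}{p} \ll xw\log(2+1/w).
\]
The new sum is $xG_{x,y}(e^{iu},e^{iv})$. Since $1 - \cos\theta \geq \theta^2/3$ for $|\theta| \leq 1$, \eqref{BOUND} gives
\[
G_{x,y}(e^{iu},e^{iv}) \ll (w\log x)^{-\frac{1}{3}(u^2+v^2)} + \beta^{-\beta/5} \ll (\log x)^{-\frac{1}{3}(u^2+v^2)} + w,
\]
where we used $w^{-2w^2/3} \ll 1$ and $\beta^{-\beta/5} \ll 1/\beta$.
\end{proof}

\begin{rem}
The exponent $4$ in \eqref{PARTA} is optimal. For $a = 1$, no factor of $M_y(-1,-1) = \prod_{p \leq y}(1 - 4/p + 2/p^2)$ vanishes, so $|M_y(-1,-1)| \asymp (\log y)^{-4}$. This dominates the error in \eqref{ASYMP} when $y$ is large and $x \to \infty$. In particular, the bound with $(\log y)^{-9}$ attributed to \cite{DaS} in \cite[Remark 1.3]{Man} cannot hold without a main term.
\end{rem}

\section{A Local Poisson Law and its Consequences}
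The remaining two theorems come from the Fourier coefficients of \eqref{ASYMP}. As is usual in the study of $\omega(n)$, we first remove a Poisson factor from the Euler product. Put $\lambda := \sum_{p \leq y} 1/p$ and $\pi_{\lambda}(k) := e^{-\lambda}\lambda^k/k!$. Let $\nu(k,l)$ be the proportion of $n \in S_a(x)$ with $\omega_y(n) = k$ and $\omega_y(n+a) = l$.

\begin{lem}\label{POISSON}
Suppose that $y$ is large in terms of $a$, and that $\beta \geq 8\frac{\log_3 x}{\log_4 x}$. Then $|S_a(x)| \gg x$, and uniformly for integers $k,l \geq 0$,
\[
\nu(k,l) = \pi_{\lambda}(k)\pi_{\lambda}(l) + O(\lambda^{-3/2}).
\]
\end{lem}

\begin{proof}
We have $\beta^{-\beta/5} \leq (\log_2 x)^{-8/5+o(1)}$, so the error in \eqref{ASYMP} is $O(\lambda^{-3/2})$. Consider the entire function $H(s,t) := M_y(s,t)e^{-\lambda(s+t-2)}$. For $|s|,|t| \leq 2$ it is, by \eqref{LOCAL}, a product of factors $1 + O(p^{-2})$, and hence bounded. Cauchy's estimates give $H(e^{iu},e^{iv}) = c + O(|u|+|v|)$, where
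\[
c := M_y(1,1) \geq \prod_p\left(1 - \frac{2}{p^2}\right) > 0.
\]
Since $1 - \cos\theta \geq \theta^2/5$ on $[-\pi,\pi]$, for $|u|,|v| \leq \pi$ we obtain
\[
G_{x,y}(e^{iu},e^{iv}) = ce^{\lambda(e^{iu}+e^{iv}-2)} + O\left((|u|+|v|)e^{-\lambda(u^2+v^2)/5} + \lambda^{-3/2}\right).
\]
Setting $u = v = 0$ gives $|S_a(x)|/x = c + O(\lambda^{-3/2})$. The error term has integral $O(\lambda^{-3/2})$ over $[-\pi,\pi]^2$, so comparing Fourier coefficients gives
\[
\frac{|S_a(x)|}{x}\,\nu(k,l) = c\,\pi_{\lambda}(k)\pi_{\lambda}(l) + O(\lambda^{-3/2}).
\]
The lemma follows on dividing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EK}]
Choose $y$ so that $\beta = \log_3 x$. Then $\lambda = \log_2 x + O(\log_4 x)$, and Lemma \ref{POISSON} applies. The Berry-Esseen theorem \cite[Section XVI.5]{Fel}, applied to a sum of $\lceil\lambda\rceil$ independent Poisson variables of mean $\lambda/\lceil\lambda\rceil$, gives
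\begin{equation}\label{BE}
\sum_{0 \leq k \leq K}\pi_{\lambda}(k) = \Phi\left(\frac{K-\lambda}{\sqrt{\lambda}}\right) + O(\lambda^{-1/2}) \qquad (K \in \mb{R}).
\end{equation}

Let $Q$ be the set of the $O(\lambda\log\lambda)$ lattice points with both coordinates within $\sqrt{\lambda\log\lambda}$ of $\lambda$. Put $\delta := \lambda^{-1/2}\log\lambda$. By Lemma \ref{POISSON}, the probability measures $\nu$ and $\pi_{\lambda} \otimes \pi_{\lambda}$ differ by $O(\delta)$ on every subset of $Q$. By \eqref{BE} the second gives $Q$ mass $1 - O(\delta)$, and hence so does the first. They therefore differ by $O(\delta)$ on every set. In particular,
\[
\sum_{k \leq K}\sum_{l \leq K'}\nu(k,l) = \Phi\left(\frac{K-\lambda}{\sqrt{\lambda}}\right)\Phi\left(\frac{K'-\lambda}{\sqrt{\lambda}}\right) + O(\delta).
\]

For $m \leq x+a$ we have $0 \leq \omega(m) - \omega_y(m) \leq 2\beta$. So $F_{x,a}(z,z')$ lies between the values of the last double sum at
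\[
K = \log_2 x + z\sqrt{\log_2 x} - \theta, \qquad K' = \log_2 x + z'\sqrt{\log_2 x} - \theta,
\]
for $\theta = 2\beta$ and for $\theta = 0$. In both cases $(K-\lambda)/\sqrt{\lambda} = (1+O(\delta))z + O(\delta)$, and likewise for $K'$. As $\Phi'(z)$ and $z\Phi'(z)$ are bounded, both values are $\Phi(z)\Phi(z') + O(\delta)$. Finally, $\delta \ll (\log_3 x)(\log_2 x)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EM}]
Take $a = 1$, and let $I$ be the set of integers $k \geq 0$ with $|k-\lambda| \leq 2\sqrt{\lambda}$. Chebyshev's inequality gives $\sum_{k \in I}\pi_{\lambda}(k) \geq 3/4$. By Lemma \ref{POISSON} and the Cauchy-Schwarz inequality,
\[
\sum_{k \in I}\nu(k,k) = \sum_{k \in I}\pi_{\lambda}(k)^2 + O(\lambda^{-1}) \geq \frac{9}{16|I|} - O(\lambda^{-1}) \gg \frac{1}{\sqrt{\log_2 y}}
\]
once $y$ is large. Since $\tau_y(n) = 2^{\omega_y(n)}$ for squarefree $n$, and $|S_1(x)| \gg x$, the theorem follows.
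\end{proof}

\end{document}
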